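# Scan statistics for $M$-dependent random fields: shrinking windows and sharp moment conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contrasts of local sums over windows of different shapes are used to locate cracks and other anomalies in images. Kirch, Klein and Meyer proved a functional central limit theorem for such statistics in $M$-dependent random fields on $\mathbb Z^p$. It requires more than $2p$ moments and windows whose size is proportional to that of the image. We remove both restrictions. For proportional windows, a finite variance is enough. For shrinking windows, we prove a Gumbel limit for every non-degenerate statistic built from window sums by linear combinations, maxima and minima. If the image has side length $T$ and the windows have side length $T^\gamma$, it holds under the tail condition $\mathbb P(|\epsilon_0|>x)=o((x^{-2}\log x)^{1/\gamma})$. This condition is also necessary for i.i.d. noise and statistics that react to outliers. With exponential moments, any side length of larger order than $(\log T)^{\max(1,3/p)}$ is admissible, and this exponent cannot be lowered.

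## 1 Introduction

The limit theory of spatial scan statistics is best developed for independent noise. Extreme value limits for cubes and rectangles are due to Jiang (2002), Kabluchko (2011) and Sharpnack and Arias-Castro (2016). Proksch, Werner and Munk (2018) and König, Munk and Werner (2020) derive Gaussian approximations for multiscale statistics. Siegmund and Yakir (2000) and Chan (2009) obtain tail approximations by a change of measure, the latter for a single window of general shape in a marked Poisson field. Chan and Lai (2006) treat scalar fields that are asymptotically Gaussian. Exact moment conditions are known for the first-order almost sure behavior of i.i.d. moving sums (Lai, 1974; Gut and Stadtmüller, 2008).

Crack detection calls for dependent noise, rotated and curved windows, and nonlinear combinations of them. Kirch, Klein and Meyer (2023), henceforth KKM, provide a functional central limit theorem (FCLT) in this setting, their Theorem 2.3. It assumes moments of order $r>2p$ and windows that grow linearly with the image. They leave the extreme value theory for shrinking windows as an open problem.

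The usual route to such a theory is a strong approximation (see Rio, 1993, for independent fields). For dependent fields, Bonnerjee and Karmakar (2026) obtain the error $T^{\max(p/r,(p-1)/2)}$, up to logarithms, over axis-parallel rectangles, and show that it is optimal. They allow dependence of infinite range, which we do not. However, a direct use of their bound requires window sides longer than $T^{1-1/p}$, and it does not cover other shapes. For exactly Gaussian vector fields, simultaneous exceedances are studied by Dębicki, Hashorva and Wang (2020) and Dębicki, Hashorva and Michna (2025).

We solve the problem posed by KKM without a coupling, by tilting the dependent field directly. To our knowledge, this gives the first Gumbel limit for nonlinear combinations of general windows under dependent non-Gaussian noise, together with the exact tail condition for it.

### 1.1 Outline

Section 1.2 fixes the model, and Section 1.3 recalls the statistics of KKM. Section 2.1 contains the FCLT under second moments, the Gumbel limit, and the sharpness of its assumptions. Section 2.2 applies these results to crack detection. The proofs are in Appendices A and B and rely on auxiliary results from Appendices C and D.

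### 1.2 Statistical model

We work under the null hypothesis that the observations are centered errors $\epsilon_j$, $j\in\mathbb Z^p$. Throughout, $|\cdot|$ is the supremum norm and $\lambda$ is the Lebesgue measure.

**Assumption 1.1.** The field $(\epsilon_j)$ is strictly stationary and centered, with $\mathbb E\epsilon_0^2<\infty$. For some integer $M\ge1$, the families $(\epsilon_j)_{j\in B}$ and $(\epsilon_j)_{j\in B'}$ are independent whenever $\operatorname{dist}(B,B')>M$. Moreover, $\sigma^2=\sum_j\operatorname{Cov}(\epsilon_0,\epsilon_j)>0$.

KKM state $M$-dependence for pairs of sites, but their proofs use it in this standard form.

**Assumption 1.2.** The windows $A_1,\dots,A_P\subset\mathbb R^p$ are bounded Borel sets. For some $\kappa\in(0,1]$,
$$\lambda\{x:\operatorname{dist}(x,\partial A_i)\le h\}\le Ch^\kappa,\qquad 0<h\le1.$$

The windows of KKM, which include all convex bodies, satisfy this with $\kappa=1$, because their boundaries are covered by $O(h^{1-p})$ cubes of side $h$. Smaller $\kappa$ allows fractal boundaries.

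For a bandwidth $b\ge1$, put $n=b^p$. For $G:\mathbb R^P\to\mathbb R$, define
$$\mathbb S_b(k)=\Big(n^{-1/2}\sum_{j\in k+bA_i}\epsilon_j\Big)_{i=1,\dots,P},\qquad \mathcal M_T=\max_{k\in\{1,\dots,T\}^p}G(\mathbb S_b(k)).$$
KKM consider $b=T$. Let $Z$ be the centered Gaussian field with
$$\operatorname{Cov}(Z_i(s),Z_l(t))=\sigma^2\lambda\big((A_i+s)\cap(A_l+t)\big).$$

### 1.3 Motivating example

We identify the function $f=\sum_il_i\mathbf 1_{A_i}$ with the linear form $x\mapsto x(f)=\sum_il_ix_i$ on $\mathbb R^P$.

Let $p=2$, and take a disc centered at $0$ and $Q$ distinct angles $\alpha\in[0,\pi)$. For each angle, cut the disc into a central strip $A^{(1,\alpha)}$ and two segments $A^{(2,\alpha)},A^{(3,\alpha)}$. Also cut it into half-discs $A^{(4,\alpha)},A^{(5,\alpha)}$. With $\lambda_l=\lambda(A^{(l,\alpha)})$, put
$$f_{l,\alpha}=\frac{\mathbf 1_{A^{(l,\alpha)}}}{\lambda_2}-\frac{\mathbf 1_{A^{(1,\alpha)}}}{\lambda_1}\quad(l=2,3),\qquad g_\alpha=\frac{\mathbf 1_{A^{(4,\alpha)}}-\mathbf 1_{A^{(5,\alpha)}}}{\lambda_4}.$$
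Up to the factor $1/\sigma$, the three statistics of KKM are given by
$$\begin{aligned}G_{\rm F1}(x)&=\max_\alpha\min_{l=2,3}x(f_{l,\alpha}),\\ G_{\rm FnB1}(x)&=\big(G_{\rm F1}(x)-\max_\alpha|x(g_\alpha)|\big)_+,\\ G_{\rm FnB2}(x)&=\big(\max_\alpha\min_{l=2,3}|x(f_{l,\alpha})|-\max_\alpha|x(g_\alpha)|\big)_+.\end{aligned}$$
An exceedance of these statistics requires several contrasts to be large at once. For the last two, the contrasts involved are linearly dependent. The theory has to accommodate both features.

## 2 Asymptotic results

### 2.1 General theory for combined local sums

We begin with windows that are proportional to the image.

**Theorem 2.1.** *Let Assumptions 1.1 and 1.2 hold, and let $R>0$. Then $Z$ has a continuous version, and as $b\to\infty$,*
$$\big(\mathbb S_b(\lfloor bt\rfloor)\big)_{t\in[0,R]^p}\xrightarrow{w}\big(Z(t)\big)_{t\in[0,R]^p}$$
*with respect to the supremum norm. The same holds after applying any continuous $G$ to both sides.*

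For $b=T$ and $R=1$, this is the FCLT of KKM with two moments instead of more than $2p$. Two moments are necessary already for i.i.d. errors and a single anchor, by the converse of the central limit theorem. Theorem 2.1 is the easier part of this paper, since its tightness follows from a known bracketing theorem. Related results for smoothed set-indexed sums are due to Alexander and Pyke (1986) and El Machkouri, Volný and Wu (2013).

For shrinking windows, we consider
$$G(x)=\max_a\min_{f\in F_a}x(f),\tag{2.1}$$
with finitely many finite sets $F_a$ of linear forms, called *pieces*. Every function obtained from the coordinates by linear combinations, maxima, minima and absolute values has this form. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mathbb R^p)$.

**Definition 2.1.** Let $\varphi_a$ be the element of smallest norm in the convex hull of $F_a$, and let $\rho=\max_a\|\varphi_a\|$. Call $a$ *dominating* if $\|\varphi_a\|=\rho$. Let $J_a$ consist of those $f\in F_a$ that have positive weight in some representation of $\varphi_a\in L^2$ as a convex combination of $F_a$. Let $d_a$ be the dimension of the span of $J_a$ in $L^2$, and let $d$ be the smallest $d_a$ among the dominating pieces.

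**Assumption 2.1.** The bandwidth $b=b_T$ is such that $L=\log(T/b)\to\infty$, and the following hold.

(a) $b/L\to\infty$. For some $r\in(2,3]$, $\mathbb E|\epsilon_0|^r<\infty$ and $n^{r-2}/L^r\to\infty$.

(b) For every $\delta>0$, $\;T^p\,\mathbb P(|\epsilon_0|>\delta\sqrt{nL})\to0$.

(c) For every $\delta>0$, $\;T^p\,\mathbb P(|\epsilon_0|>\delta\sqrt{n/L})\le e^{\delta L}$ for large $T$.

Our main result is the following.

**Theorem 2.2.** *Let Assumptions 1.1, 1.2 with $\kappa=1$, and 2.1 hold. Let $G$ be as in (2.1), with $\rho>0$. Then there is a constant $H\in(0,\infty)$, depending only on $G$ and the windows, such that for all $x\in\mathbb R$*
$$\mathbb P\Big(\frac{\sqrt{2pL}}{\sigma\rho}\,\mathcal M_T-2pL-\Big(p-\frac d2\Big)\log(2pL)-\log H\le x\Big)\to\exp(-e^{-x}).\tag{2.2}$$

The constant $H$ is of Pickands type and is given by (A.5) and (A.7). The next theorem shows what Assumption 2.1 amounts to, and that it is sharp. We say that $G$ *reacts to outliers* if for each sign $\pm$ there is a point $y\notin\bigcup_i\partial A_i$ with $G(\pm(\mathbf 1_{A_i}(y))_i)>0$. An example is $G(x)=|x_1|$ for a convex body $A_1$.

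**Theorem 2.3.** *Let the assumptions of Theorem 2.2 other than Assumption 2.1 hold.*

*(a) Let $b=T^\gamma$ with $0<\gamma<1$. Then Assumption 2.1, and hence (2.2), holds if*
$$\mathbb P(|\epsilon_0|>x)=o\big((x^{-2}\log x)^{1/\gamma}\big),\qquad x\to\infty.\tag{2.3}$$
*Conversely, if the errors are i.i.d. and $G$ reacts to outliers, then (2.2) implies (2.3).*

*(b) If $\mathbb Ee^{c|\epsilon_0|}<\infty$ for some $c>0$, then Assumption 2.1 holds whenever $T/b\to\infty$ and $b/L^{\max(1,3/p)}\to\infty$. Conversely, let $b=\lceil(\log T)^\gamma\rceil$ with $0<\gamma<\max(1,3/p)$. Then there are i.i.d. errors with an exponential moment for which (2.2) fails with $A_1=[0,1)^p$ and $G(x)=x_1$.*

**Remark 2.1.** Condition (2.3) does not involve the dimension. It is the weak counterpart of the moment condition in the law of the single logarithm of Lai (1974). If $\mathbb E|\epsilon_0|^r<\infty$ for some $r>2$, Markov's inequality gives Assumption 2.1 for every $b=o(T)$ with $b\ge T^{2/r}$.

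In practice, $H$ need not be computed.

**Corollary 2.4.** *Let the assumptions of Theorem 2.2 hold.*

*(a) The limit (2.2) also holds for $\sup_{t\in[0,T/b]^p}G(Z(t))$ in place of $\mathcal M_T$. Hence the Kolmogorov distance between these two variables tends to zero.*

*(b) Let $\alpha\in(0,1)$, and let $q_T$ be the $(1-\alpha)$-quantile of $\mathcal M_T$ under i.i.d. standard normal errors. Then $\mathbb P(\mathcal M_T>\sigma q_T)\to\alpha$.*

By (2.2), $\sigma$ may be replaced by any estimator with $\hat\sigma/\sigma=1+o_P(1/L)$.

### 2.2 Application to fissures in concrete

Part (b) of Corollary 2.4 justifies, for small windows, the simulated thresholds that KKM use. For their statistics, the normalization takes the following form.

**Corollary 2.5.** *Let $p=2$, and let Assumptions 1.1 and 2.1 hold. For each function in Section 1.3, (2.2) holds with $\rho^2=1/\lambda_1+1/(2\lambda_2)$. For $G_{\rm F1}$ we have $d=2$. For $G_{\rm FnB1}$ and $G_{\rm FnB2}$ we have $d=Q+2$. The result is unchanged if the window sums are divided by their pixel counts instead of their areas, in which case a constant mean of the observations cancels.*

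Subtracting the half-disc contrasts therefore leaves the leading term of the threshold unchanged. It lowers the coefficient of $\log(4L)$ from $1$ to $1-Q/2$.

## 3 Conclusions

The Gaussian calibration of KKM is valid under finite variance for proportional windows, and down to polylogarithmic windows under suitable tail conditions. The tail condition for polynomial windows and the logarithmic exponent are both sharp. We have kept the assumption of $M$-dependence, and we obtain neither a rate of convergence nor a closed form for $H$. Necessity of (2.3) is proved for i.i.d. errors only.

# Appendix

## A Proofs

Let $\mathcal S$ be the real linear span of all translates of $\mathbf 1_{A_1},\dots,\mathbf 1_{A_P}$, and write $f^t=f(\cdot-t)$. An element of $\mathcal S$ that vanishes almost everywhere is called *null*. Constants $C,c>0$ may depend on the law of the errors and on the finitely many elements of $\mathcal S$ involved. They never depend on $T$, on an anchor $t$, or on the parameter $q$ below. Estimates are meant for large $T$, with all other parameters fixed.

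**Proof of Theorem 2.1.** Any linear combination of finitely many values of the process has the form $n^{-1/2}\sum_jh_b(j)\epsilon_j$, where $h_b$ is bounded and supported on $O(n)$ sites. Its variance converges to that of the same combination of $Z$, by Lemma D.1(b).

Choose $\delta_b\to0$ with $\delta_b\sqrt n\to\infty$. Truncating the errors at $\delta_b\sqrt n$ and centering them changes the sum by a term whose variance tends to zero. Apply Lemma C.1 to the truncated summands multiplied by $\mathrm i\theta$. The remainder is $O(\delta_b)$, so the finite-dimensional distributions converge.

For tightness we use Theorem 2.11.9 of van der Vaart and Wellner (1996). It states that the centered sum of independent square-integrable processes $V_{bj}$ on $[0,R]^p$ is asymptotically tight if, for all $x>0$ and all $\delta_b\downarrow0$,

1. $\sum_j\mathbb E[\|V_{bj}\|_\infty\mathbf 1\{\|V_{bj}\|_\infty>x\}]\to0$,
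2. $\sup_{|s-t|<\delta_b}\sum_j\mathbb E(V_{bj}(s)-V_{bj}(t))^2\to0$,
3. $\int_0^{\delta_b}\sqrt{\log N_b(x)}\,dx\to0$.

Here $N_b(x)$ is the smallest size of a partition of $[0,R]^p$ such that $\sum_j\mathbb E\sup_{s,t}|V_{bj}(s)-V_{bj}(t)|^2\le x^2$ on each part.

Take $V_{bj}(t)=n^{-1/2}\epsilon_j\mathbf 1\{j\in\lfloor bt\rfloor+bA_i\}$, with $j$ in one residue class modulo $(M+1)\mathbb Z^p$. These processes are independent, and only $O(n)$ of them are nonzero. The sum in 1 is at most $Cx^{-1}\mathbb E[\epsilon_0^2\mathbf 1\{|\epsilon_0|>x\sqrt n\}]\to0$.

By Lemma D.1(a), $\sum_j\mathbb E\sup|V_{bj}(s)-V_{bj}(t)|^2\le C(h+1/b)^\kappa$ on a cube of side $h$. This gives 2. For $h\ge1/b$, partition into cubes of side $h$. For $h<1/b$, use the $O(h^{-p})$ sets on which $\lfloor bt\rfloor$ is constant. Thus $N_b(x)\le C(1+x^{-2p/\kappa})$, which gives 3.

Summing over the residue classes proves tightness. The limit is a tight Gaussian process that is continuous in mean square, so it has continuous paths. The last claim follows from the continuous mapping theorem. ∎

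**Setting for Theorem 2.2.** After rescaling the errors and $G$, we may assume $\sigma=\rho=1$. Put $R=T/b$ and $\omega=\sqrt{n/L}$. Let $u=u_T\to\infty$ be any sequence with
$$R^pu^{2p}\,\Pi\to z\in(0,\infty),\qquad\text{where }\Pi=u^{-d}e^{-u^2/2}.\tag{A.1}$$
Then $u^2\sim2pL$. Assumption 2.1(a) gives $u^2/b\to0$ and $L\omega^{2-r}=n\omega^{-r}\to0$. In particular, $b\le n\le\omega^r$.

Choose $\delta_T\to0$ so slowly that $\tau=\delta_T\omega$ satisfies $L\tau^{2-r}/\delta_T\to0$ and $T^p\mathbb P(|\epsilon_0|>\tau)\le e^{o(L)}$. Define
$$m_\tau=\mathbb E[\epsilon_0\mathbf 1\{|\epsilon_0|\le\tau\}],\qquad\xi_j=\epsilon_j\mathbf 1\{|\epsilon_j|\le\tau\}-m_\tau,\qquad X(f)=n^{-1/2}\sum_jf(j/b)\xi_j.$$
Since $|m_\tau|\le C\tau^{1-r}$ and $\mathbb E|\xi_0|^3\le C\tau^{3-r}$, we have
$$|\xi_j|\le2\tau=o(\omega),\qquad n\omega^{-3}\mathbb E|\xi_0|^3\to0,\qquad\sqrt n\,|m_\tau|=o(1/u).\tag{A.2}$$
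By Hölder's inequality, truncation changes each covariance by $O(\tau^{2-r})=o(u^{-2})$. Lemma D.1(b) therefore gives, uniformly in $s,t\in\mathbb R^p$,
$$\operatorname{Cov}(X(f^s),X(g^t))=\langle f^s,g^t\rangle+o(u^{-2}).\tag{A.3}$$
Finally, define exceedance events and *cells* by
$$B_a(t)=\{X(f^t)>u\text{ for all }f\in F_a\},\qquad\mathcal Q_q(t)=\{t'\in t+b^{-1}\mathbb Z^p:|t'-t|\le2^{-q}u^{-2}\}.$$

**Proof of Theorem 2.2.** We show that $\mathbb P(\mathcal M_T\le u)\to e^{-Hz}$ whenever (A.1) holds. This implies (2.2), because the threshold in (2.2) satisfies (A.1) with $z=e^{-x}/H$.

Steps 1–4 treat the truncated statistic $\mathcal M^\xi=\max_k\max_a\min_{f\in F_a}X(f^{k/b})$. They use the discretization of Pickands (1969) and count first exceedances, as in Soja-Kukieła (2019).

*Step 1: Reduction and alignment.* The anchors $k/b$ are covered by $O(R^pu^{2p})$ cells with $q=2$. Suppose that $a$ is not dominating. Then $B_a(t)$ implies $X(\varphi_a^t)>u$, with $\varphi_a$ written as a convex combination of $F_a$. By Lemma C.4(a) with $y=\theta=1$, this piece exceeds $u$ somewhere with probability at most
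$$CR^pu^{2p}\exp\big(-u^2(1-\|\varphi_a\|^2/2)\big)\to0.$$
Dominating pieces with $d_a>d$ are negligible by Lemma C.4(b). Let $\mathcal A$ be the set of remaining pieces.

For $a\in\mathcal A$, translate all functions in $F_a$ by a common vector so that $\int x\,\varphi_a(x)^2dx=0$, and shift the anchors accordingly. The new anchors lie in $o_a+b^{-1}\mathbb Z^p$ for some $|o_a|\le1/b$. They differ from $o_a+b^{-1}\{1,\dots,T\}^p$ only within $O(R^{p-1}u^{2p})$ cells. By Lemma C.4(b), we may use the latter set of anchors.

*Step 2: One block.* Fix $q\ge2$ and put $\eta=2^{-q}$. Let $h\in b^{-1}\mathbb N$ satisfy $u^2h\to\eta$, and put $B_{a,i}=B_a(o_a+hi)$. These events are stationary in $i\in\mathbb Z^p$. Lemmas C.4(c) and D.2(b) give
$$\mathbb P(B_{a,0}\cap B_{a',i})\le C\Pi\cdot\begin{cases}e^{-c\eta|i|}+e^{-cu^2},&\varphi_{a'}=\varphi_a,\\ e^{-cu^2},&\varphi_{a'}\ne\varphi_a,\end{cases}\tag{A.4}$$
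where the functions are compared in $L^2$.

Order the pairs $(i,a)$ lexicographically. Let $\mathcal K_K(a)$ be the set of pairs $(i,a')$ that precede $(0,a)$ and satisfy $|i|\le K$ and $\varphi_{a'}=\varphi_a$. With the constants $c(a,\mathcal K,\eta)$ of Lemma C.5, which decrease in $\mathcal K$, put
$$H_q=\eta^{-p}\lim_{K\to\infty}\sum_{a\in\mathcal A}c(a,\mathcal K_K(a),\eta).\tag{A.5}$$

Fix $\ell\ge1$ and let $N=\lfloor\ell/h\rfloor$. Let $\mathcal E$ be the union of the events $B_{a,i}$ over $a\in\mathcal A$ and $i\in\{1,\dots,N\}^p$. Decompose $\mathcal E$ according to the first pair $(i,a)$ whose event occurs. Indices within distance $K$ of the boundary of the block contribute $O(KN^{p-1}\Pi)$. For every other index, by (A.4), the probability of being first differs from
$$\mathbb P\Big(B_{a,0}\setminus\bigcup_{(i',a')\in\mathcal K_K(a)}B_{a',i'}\Big)$$
by at most $C\Pi\big(\sum_{|i'|>K}e^{-c\eta|i'|}+N^pe^{-cu^2}\big)$. Apply Lemma C.5 and then let $K\to\infty$. This gives
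$$\mathbb P(\mathcal E)/(\ell^pu^{2p}\Pi)\to H_q.\tag{A.6}$$

Covering the block by cells $\mathcal Q_2(t)$, Lemma C.4(b) shows that $H_q\le C$ uniformly in $q$. The number of events that occur has mean at least $cN^p\Pi$, by Lemma C.5. By (A.4), its second moment is $O(N^p\Pi)$. The Cauchy–Schwarz inequality therefore gives $H_q>0$.

*Step 3: The whole grid.* Let $\mathcal M_q^\xi$ be the maximum over $a\in\mathcal A$ and the anchors $o_a+hi$ with $i\in\{1,\dots,\lfloor R/h\rfloor\}^p$. Arrange blocks as in Step 2, separated by gaps of a sufficiently large constant width $C_0$. Different blocks then depend on errors at distance greater than $M$, so they are independent.

There are $(1+o(1))(R/(\ell+C_0))^p$ blocks. Asymptotically, a fraction $O(1/\ell)$ of the grid lies outside them, and this part has exceedance probability $O(\eta^{-p}/\ell)$. Use (A.6) and let $\ell\to\infty$ to obtain
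$$\mathbb P(\mathcal M_q^\xi\le u)\to e^{-H_qz}.$$

*Step 4: All anchors.* Take $h=\lfloor\eta b/u^2\rfloor/b$, so that the cells $\mathcal Q_q(o_a+hi)$ cover all anchors. There are $O(2^{qp}R^pu^{2p})$ such cells. For $\delta>0$, the level $u-\delta/u$ satisfies (A.1) with $ze^\delta$ in place of $z$. Step 3 and Lemma C.4(b) thus give
$$e^{-H_qze^\delta}-Cze^{Cq-(q^2-2)\delta}\le\liminf\mathbb P(\mathcal M^\xi\le u)\le\limsup\mathbb P(\mathcal M^\xi\le u)\le e^{-H_qz}.$$
Let $q\to\infty$ along a subsequence attaining $\liminf H_q$ on the left, and along one attaining $\limsup H_q$ on the right. Then let $\delta\to0$. It follows that
$$H=\lim_{q\to\infty}H_q\tag{A.7}$$
exists and that $\mathbb P(\mathcal M^\xi\le u)\to e^{-Hz}$. Moreover, $0<H_2\le H\le C$.

*Step 5: Removing the truncation.* Among the $O(T^p)$ sites used by $\mathcal M_T$, call $j$ an *outlier* if $|\epsilon_j|>\tau$. Put $p_\tau=\mathbb P(|\epsilon_0|>\tau)$, and fix a large $C_1$ and a small $y>0$. Each of the following statements holds with probability tending to one.

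(i) $\max_j|\epsilon_j|=o(u\sqrt n)$. This is Assumption 2.1(b).

(ii) No two outliers have a distance in $(M,C_1b]$. The probability of the contrary is at most $CT^pnp_\tau^2=CR^{-p}(T^pp_\tau)^2\le e^{-pL+o(L)}$.

(iii) Every outlier $j$ satisfies $V_j\le2yu$, where $V_j=\max_i\max_{|k-j|\le C_1b}|X(\mathbf 1_{A_i}^{k/b})|$.

To see (iii), delete the sites within distance $M$ of $j$ from the sums. This changes $V_j$ by $O(\tau/\sqrt n)=o(1)$ and makes it independent of $\epsilon_j$. By Lemma C.4(a), the probability that (iii) fails is at most
$$CT^pp_\tau\max_j\mathbb P(V_j>yu)\le Ce^{o(L)}u^{2p}e^{-cy^2u^2}\to0.$$

Suppose that (i)–(iii) hold. If the windows at an anchor contain an outlier, they contain at most $(M+1)^p$ of them. Since $G$ is Lipschitz with $G(0)=0$, both the original and the truncated statistic at this anchor are at most $Cyu+o(u)<u/2$. At every other anchor the two statistics differ by at most $C\sqrt n|m_\tau|=o(1/u)$. The levels $u\pm o(1/u)$ satisfy (A.1) with the same $z$, so Step 4 completes the proof. ∎

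**Proof of Theorem 2.3.** (a) Here $L=(1-\gamma)\log T$ and $n^{1/\gamma}=T^p$. Condition (2.3) gives finite moments of all orders below $2/\gamma$, and $2/\gamma>2$. The expressions in Assumption 2.1(b) and (c) are $o(1)$ and $O(L^{2/\gamma})$, respectively. Hence Assumption 2.1 holds.

Conversely, (2.2) implies $\mathbb P(\mathcal M_T>K_0\sqrt L)\to0$ for some $K_0$. Choose $y$ off the boundaries such that $v=(\mathbf 1_{A_i}(y))_i$ has $G(v)>0$. For $N\asymp T^p$ sites $j$, the anchor $k=j-\lfloor by\rfloor$ lies in $\{1,\dots,T\}^p$. For these sites,
$$\mathbb S_b(k)=n^{-1/2}\epsilon_jv+W_j,$$
where $W_j$ is independent of $\epsilon_j$ and $\mathbb E|W_j|^2\le C$.

Put $x_T=K\sqrt{nL}$ with $KG(v)>2K_0$, and $p_T=\mathbb P(\epsilon_0>x_T)$. For large $C_1$, the events $\{\epsilon_j>x_T,\ |W_j|\le C_1\}$ have probability between $p_T/2$ and $p_T$. Their pairwise intersections have probability at most $p_T^2$, and each of them forces $\mathcal M_T>K_0\sqrt L$. By the Cauchy–Schwarz inequality,
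$$\mathbb P(\mathcal M_T>K_0\sqrt L)\ge\frac{Np_T}{4(1+Np_T)}.$$
Hence $T^pp_T\to0$. The lower tail is treated in the same way. Since $T^p\asymp(x_T^2/\log x_T)^{1/\gamma}$ and $x_{T+1}/x_T\to1$, (2.3) follows.

(b) Assumption 2.1(a) holds with $r=3$. Furthermore, $\sqrt{n/L}$ is of larger order than both $L$ and $\log b$, and hence than $\log T$. This gives parts (b) and (c) of the assumption.

In the counterexample, $\sigma=\rho=d=1$. Every threshold $u$ in (2.2) satisfies $T^pe^{-u^2/2}=O(nu^{1-2p})$. If $\gamma<1$, take standard normal errors. A union bound gives
$$\mathbb P(\mathcal M_T>u)=O(nu^{-2p})=O((b/L)^p)\to0.$$
If $\gamma<3/p$, let $1-\epsilon_j$ be standard exponential. For $\theta\ge0$,
$$\log\mathbb Ee^{\theta\epsilon_0}=\theta-\log(1+\theta)\le\frac{\theta^2}2-\frac{\theta^3}{3(1+\theta)}.$$
Chernoff's bound with $\theta=u/\sqrt n$ gives
$$\mathbb P(\mathcal M_T>u)\le Cnu^{1-2p}\exp\Big(-\frac{u^3}{3(\sqrt n+u)}\Big)\to0,$$
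because $n\asymp L^{\gamma p}$ with $\gamma p<3$. In both cases (2.2) fails. ∎

**Proof of Corollary 2.4.** Assumption 2.1(a) implies $b/L^{\max(1,3/p)}\to\infty$. By Theorem 2.3(b), (2.2) therefore also holds for i.i.d. normal errors, with the same $H$. This proves (b).

For (a), take i.i.d. $N(0,\sigma^2)$ errors. For fixed $R$, Theorem 2.1 shows that the statistic with bandwidth $b'$ and image size $T'=\lfloor Rb'\rfloor$ converges in distribution to $\sup_{[0,R]^p}G(Z)$ as $b'\to\infty$. For $R=T/b_T$, choose $b'\ge L^4$ so large that the two normalized variables have Lévy distance below $1/T$. The proof of Theorem 2.2 applies to the resulting sequence of pairs $(T',b')$, and (a) follows. ∎

## B Size results for Section 2.2

**Proof of Corollary 2.5.** The windows are convex, so $\kappa=1$. The pieces of $G_{\rm F1}$ are $\{f_{2,\alpha},f_{3,\alpha}\}$. Those of $G_{\rm FnB2}$ are $\{0\}$ and, for each $\alpha$ and signs $s_2,s_3$,
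$$\{s_lf_{l,\alpha}\pm g_{\alpha'}:\ l=2,3,\ \text{all angles }\alpha'\}.$$
For $G_{\rm FnB1}$, only the signs $s_2=s_3=1$ occur.

The function $\varphi=(f_{2,\alpha}+f_{3,\alpha})/2$ is even and has $\|\varphi\|^2=1/\lambda_1+1/(2\lambda_2)$. The functions $f_{2,\alpha}-f_{3,\alpha}$ and $g_{\alpha'}$ are odd. In a piece with equal signs, every member is $s_2\varphi$ plus an odd function, and the average of all members is $s_2\varphi$. Hence $\varphi_a=s_2\varphi$ and $J_a=F_a$. The same applies to the pieces of $G_{\rm F1}$.

A piece with opposite signs has $\pm(f_{2,\alpha}-f_{3,\alpha})/2$ in its convex hull. This function has squared norm $1/(2\lambda_2)$, so the piece is not dominating.

The functions $f_{2,\alpha}$, $f_{3,\alpha}$ and the $Q$ functions $g_{\alpha'}$ are linearly independent, since $g_{\alpha'}$ is the only one that jumps along its diameter. This gives the stated values of $d$.

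Finally, pixel counts equal $n\lambda_l(1+O(1/b))$. Theorem 2.2 with $G(x)=\max_i|x_i|$ gives $\max_k|\mathbb S_b(k)|=O_P(\sqrt L)$. The change of normalization thus alters $\mathcal M_T$ by $O_P(\sqrt L/b)=o_P(L^{-1/2})$. ∎

## C Exponential tilting for $M$-dependent random variables

The first lemma belongs to a known family of estimates (see Heinrich, 1990). We prove the version we need by a cluster expansion induction in the style of Dobrushin (1996).

**Lemma C.1.** *There are $c_0,C>0$, depending only on $M$ and $p$, with the following property. If $(\zeta_j)_{j\in S}$ is a finite family of centered, complex, $M$-dependent variables with $|\zeta_j|\le c_0$, then*
$$\mathbb E\exp\Big(\sum\zeta_j\Big)=\exp\Big(\tfrac12\mathbb E\Big(\sum\zeta_j\Big)^2+\Delta\Big),\qquad|\Delta|\le C\sum\mathbb E|\zeta_j|^3.$$

*Proof.* Join distinct sites at distance at most $M$ by an edge, and put $D=(2M+1)^p$. At most $D^{2m}$ connected sets of size $m$ contain a given site. Define
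$$\Phi(B)=\mathbb E\prod_{j\in B}e^{\zeta_j},\qquad w(\Gamma)=\mathbb E\prod_{j\in\Gamma}(e^{\zeta_j}-1).$$
Let $\Gamma^+$ be $\Gamma$ together with its neighbors. Expand the product in $\Phi(B)$, and group the subsets containing a site $k\in B$ by the connected component of $k$. This gives
$$\Phi(B)=\Phi(B\setminus\{k\})+\sum_{k\in\Gamma\subset B,\ \Gamma\text{ connected}}w(\Gamma)\,\Phi(B\setminus\Gamma^+).\tag{C.1}$$

Put $\alpha_k=\sum_{\Gamma\ni k}2^{D|\Gamma|}|w(\Gamma)|$, where the sum is over connected $\Gamma\subset S$. Since $|w(\Gamma)|\le(2c_0)^{|\Gamma|}$, we have $\alpha_k\le1/2$ for small $c_0$. We claim that $\Phi$ never vanishes and that
$$\chi(B,k)=\Phi(B)/\Phi(B\setminus\{k\})-1$$
satisfies $|\chi(B,k)|\le\alpha_k$. This follows from (C.1) by induction on $|B|$, because the induction hypothesis gives $|\Phi(B\setminus\Gamma^+)/\Phi(B\setminus\{k\})|\le2^{D|\Gamma|}$.

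Let $v_j=(\mathbb E|\zeta_j|^3)^{1/3}$, and let $\beta_k$ be the part of $\alpha_k$ with $|\Gamma|\ge3$. For such $\Gamma$, the arithmetic-geometric mean inequality gives
$$|w(\Gamma)|\le2^{|\Gamma|}c_0^{|\Gamma|-3}\sum_{j\in\Gamma}v_j^3.$$
Hence $\sum\beta_k\le C\sum v_j^3$ for small $c_0$. Also $\alpha_k\le\beta_k+C\sum_{|j-k|\le M}v_j^2$, so $\sum\alpha_k^2\le C\sum v_j^3$.

For $|\Gamma|\le2$, the ratio $\Phi(B\setminus\Gamma^+)/\Phi(B\setminus\{k\})$ equals $1+O(\sum_{|j-k|\le2M}\alpha_j)$. Therefore, summing again over connected $\Gamma$,
$$\log(1+\chi(B,k))=\sum_{k\in\Gamma\subset B,\ |\Gamma|\le2}w(\Gamma)+O\Big(\beta_k+\alpha_k\sum_{|j-k|\le2M}\alpha_j\Big).$$
By Taylor's formula, $w(\{k\})=\frac12\mathbb E\zeta_k^2+O(v_k^3)$ and $w(\{k,j\})=\mathbb E\zeta_k\zeta_j+O(v_k^3+v_j^3)$. Now add the sites of $S$ one at a time and sum these logarithms. Each site and each edge occurs exactly once, and non-adjacent pairs are uncorrelated. The claim follows. ∎

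From now on we use the setting for Theorem 2.2 in Appendix A. We combine a change of measure, as in Siegmund and Yakir (2000) and Chan (2009), with Fourier smoothing, as in Stone (1965).

Fix $\varphi\in\mathcal S$, orthonormal functions $e_1,\dots,e_{d'}\in\mathcal S$ with $d'\ge0$, and an anchor $t$. Put
$$V_l=X(e_l^t),\qquad Y_l=u\big(V_l-u\langle e_l,\varphi\rangle\big),\qquad\psi(y)=\prod_{l=1}^{d'}\Big(\frac{\sin^2y_l}{y_l^2}+\frac{\cos^2y_l}{(y_l+\pi/2)^2}\Big).$$
Then $\psi(y)\ge c(1+|y|)^{-2d'}$. Moreover, $\psi(y)=\int\hat\psi(\theta)e^{\mathrm i\theta\cdot y}d\theta$, where $\hat\psi$ is continuous and compactly supported. Define the finite measure
$$d\mu=u^{d'}\exp\big(uX(\varphi^t)-u^2\|\varphi\|^2/2\big)\,\psi(Y)\,d\mathbb P.$$

**Lemma C.2.** *Let $W=\sum\zeta_j$ be a finite sum, where $\zeta_j$ is a centered complex function of $\epsilon_j$ with $|\zeta_j|\le c_0/2$. For fixed $\vartheta\in\mathbb R^{d'}$,*
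$$\int e^{\mathrm i\vartheta\cdot Y+W}d\mu=\int\hat\psi\Big(\frac\theta u-\vartheta\Big)\exp\Big(-\frac{\theta\cdot\theta}2+\mathrm i\theta\cdot\mathbb E[VW]+u\mathbb E[X(\varphi^t)W]+\frac{\mathbb EW^2}2+\Delta(\theta)\Big)d\theta,$$
*where $|\Delta(\theta)|\le o(1)+C\sum\mathbb E|\zeta_j|^3$ uniformly. In particular, $\mu$ has bounded mass, and for real $W$*
$$\int e^Wd\mu\le C\exp\Big(u\mathbb E[X(\varphi^t)W]+\tfrac12\mathbb EW^2+C\sum\mathbb E|\zeta_j|^3\Big).\tag{C.2}$$

*Proof.* Insert the Fourier representation of $\psi$ and rescale the variable by $u$, which absorbs the factor $u^{d'}$. Only $|\theta|\le Cu$ contributes. By (A.2), the summands of $uX(\varphi^t)+\mathrm i\theta\cdot V$ are uniformly $o(1)$, and their third absolute moments add up to $o(1)$. Apply Lemma C.1 to $uX(\varphi^t)+\mathrm i\theta\cdot V+W$. The covariances not involving $W$ are given by (A.3), with total error $o(1)$. ∎

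Given finitely many $f\in\mathcal S$ and finitely many null functions $\nu$, define the oscillation
$$\Omega_q=u\max_f\max_{t'\in\mathcal Q_q(t)}|X(f^{t'})-X(f^t)|+u\max_\nu|X(\nu^t)|.$$

**Lemma C.3.** *For every integer $q\ge2$, $\;\int\exp(q^2\Omega_q)\,d\mu\le e^{Cq}$.*

*Proof.* Let $\Lambda\ge1$, and let $\chi_j$ be real centered functions of $\epsilon_j$ with $\mathbb E\chi_j^2\le C$ and $\Lambda\max_j|\chi_j|/\omega\to0$. For a finite set $B$, (C.2) and $M$-dependence give
$$\int\exp\Big(\frac\Lambda\omega\sum_{j\in B}\chi_j\Big)d\mu\le C\exp\big(C\Lambda^2|B|/\omega^2\big).\tag{C.3}$$

Fix $\gamma\in(1/(r-1),1)$. Write $\xi_j=\xi_j'+\xi_j''$, where $\xi_j'$ is $\xi_j\mathbf 1\{|\xi_j|\le\omega^\gamma\}$ minus its mean. Then $\mathbb E|\xi_j''|\le C\omega^{-\gamma(r-1)}=o(1/\omega)$. We bound three contributions to $\Omega_q$.

*Small values.* Let $m_1$ be the smallest integer with $2^{-m_1}u^{-2}<1/b$. Then $q<m_1=O(\log\omega)$. For $q\le m\le m_1$, choose a $2^{-m}u^{-2}$-net of the cell with $O(2^{mp})$ points. We take $\{t\}$ for $m=q$ and the whole cell for $m=m_1$. Link each point of the $m$-th net to a nearest point of the previous net.

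Let $\Delta_m$ be $u$ times the largest absolute increment of the $\xi'$-sums along these links. By Lemma D.1(a), each increment involves $O(2^{-m}\omega^2)$ sites. Since $m_1^3\omega^{\gamma-1}\to0$, (C.3) applies with $\Lambda=m^3$ and gives
$$\int e^{m^3\Delta_m}d\mu\le C2^{mp}\exp(Cm^62^{-m})\le e^{Cm}.$$

*Large values.* The $\xi''$-sums contribute at most $\Delta''=C\omega^{-1}\sum_{j\in B}|\xi_j''|$. Here $B$ is the set of sites at which some summand changes within the cell, so $|B|\le C2^{-q}\omega^2$. We have $\mathbb E\Delta''\to0$. Applying (C.3) to the centered variables $|\xi_j''|$ gives
$$\int e^{4q^2\Delta''}d\mu\le C\exp(Cq^42^{-q})\le C.$$

*Null functions.* A null function vanishes off the window boundaries. Hence $X(\nu^t)$ involves $O(n/b)=o(\omega^2)$ sites. By (C.3), $\Delta^0=u\max_\nu|X(\nu^t)|$ satisfies $\int e^{4q^2\Delta^0}d\mu\le C$.

Now $\Omega_q\le\sum_{m=q+1}^{m_1}\Delta_m+\Delta''+\Delta^0$. Apply Hölder's inequality with the weights $q^2/m^3$, $1/4$ and $1/4$, whose sum is at most one. The resulting bound is $C\exp(Cq^2\sum_{m>q}m^{-2})\le e^{Cq}$. ∎

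**Lemma C.4.** *The following bounds hold uniformly in the anchors. In (b) and (c), the pieces $a,a'$ are dominating, and $\Pi_a=u^{-d_a}e^{-u^2/2}$.*

*(a) For fixed $f\in\mathcal S$ and $y,\theta>0$,*
$$\mathbb P\Big(\max_{t'\in\mathcal Q_2(t)}X(f^{t'})>yu\Big)\le C\exp\big(-u^2(\theta y-\theta^2\|f\|^2/2)\big).$$

*(b) Let $\mathcal B_q=\bigcup_{t'\in\mathcal Q_q(t)}B_a(t')$. Then $\mathbb P(\mathcal B_2)\le C\Pi_a$. For $q\ge2$ and $\delta>0$,*
$$\mathbb P\Big(\mathcal B_q,\ \min_{f\in F_a}X(f^t)\le u-\delta/u\Big)\le\Pi_a\,e^{Cq-(q^2-2)\delta}.$$

*(c) $\;\mathbb P(B_a(t)\cap B_{a'}(t'))\le C\Pi_a\exp\big(-u^2\|\varphi_{a'}^{t'}-\varphi_a^t\|^2/16\big)$.*

*Proof.* (a) Use Markov's inequality and Lemma C.3 with $d'=0$ and $\varphi=\theta f$.

(b) By averaging representations, write $\varphi=\varphi_a=\sum_{f\in J_a}w_ff$ with all $w_f>0$ and $\sum w_f=1$. We use this sum as the pointwise definition of $\varphi_a$. Minimality of the norm gives $\langle f,\varphi\rangle\ge1$ for $f\in F_a$, and hence equality for $f\in J_a$.

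Define $\mu$ with an orthonormal basis $e_1,\dots,e_{d_a}$ of $E=\operatorname{span}J_a$. Identify $Y$ with $\sum Y_le_l\in E$, and put $f_\perp=f-\sum_l\langle f,e_l\rangle e_l$. For $f\in J_a$ the function $f_\perp$ is null, and
$$Y_f:=u(X(f^t)-u)=\langle f,Y\rangle+uX(f_\perp^t).$$
With $U=u(X(\varphi^t)-u)=\sum w_fY_f$, we have
$$d\mathbb P=\Pi_a\,e^{-U}\psi(Y)^{-1}d\mu.\tag{C.4}$$

Form $\Omega=\Omega_q$ with the set $F_a$ and these null functions. On $\mathcal B_q$ we have $Y_f+\Omega\ge0$ for all $f\in J_a$, and the weighted average of these quantities is $U+\Omega$. Thus $U+\Omega\ge0$ and $|Y_f|\le C(U+\Omega)+\Omega$. Since $J_a$ spans $E$, it follows that $|Y|\le C(U+2\Omega)$. The lower bound on $\psi$ then gives
$$e^{-U}\psi(Y)^{-1}\le Ce^{\Omega-U/2}\le Ce^{2\Omega}\quad\text{on }\mathcal B_q.\tag{C.5}$$
Both claims follow from Lemma C.3, since the second event implies $\Omega>\delta$.

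(c) Put $W=u(X(\varphi_{a'}^{t'})-X(\varphi_a^t))$ and $\Delta=\|\varphi_{a'}^{t'}-\varphi_a^t\|$. On the intersection, $U>0$ and $W+U>0$. Hence $e^{\Omega_2-U/2}\le e^{\Omega_2+W/4}$ there. By (C.2), (A.2) and (A.3),
$$\int e^{W/2}d\mu\le C\exp(-u^2\Delta^2/4+u^2\Delta^2/8).$$
Conclude by (C.4), (C.5), the Cauchy–Schwarz inequality and Lemma C.3. ∎

For the last lemma, let $\mathcal A$, $\eta$ and $B_{a,i}$ be as in Steps 1 and 2 of the proof of Theorem 2.2. Fix $a\in\mathcal A$, and let $\varphi$, $E$ and $f_\perp$ be as in the previous proof.

Let $(N_f)$ be centered Gaussian with covariances $\langle f_\perp,g_\perp\rangle$. With $\mathsf D$ from Lemma D.2(a), let $(\Xi_f(s))$ be an independent Gaussian family with
$$\mathbb E\,\Xi_f(s)=\mathsf D(f,\varphi;s),\qquad\operatorname{Cov}(\Xi_f(s),\Xi_g(s'))=\mathsf D(f,g;s-s')-\mathsf D(f,g;s)-\mathsf D(f,g;-s').$$
Its existence follows from the proof below. For $y\in E$ and $\varphi_{a'}=\varphi$, let $\tilde B_{a',i}(y)$ be the event that every $f\in F_{a'}$ with $\langle f,\varphi\rangle=1$ satisfies
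$$N_f>0\ \text{ if }f\notin E,\qquad\langle f,y\rangle+\Xi_f(\eta i)>0\ \text{ if }f\in E.$$

**Lemma C.5.** *For each finite set $\mathcal K$ of pairs $(i,a')$ with $\varphi_{a'}=\varphi_a$,*
$$\frac1\Pi\,\mathbb P\Big(B_{a,0}\setminus\bigcup_{\mathcal K}B_{a',i}\Big)\to c(a,\mathcal K,\eta):=(2\pi)^{-d/2}\int_Ee^{-\langle\varphi,y\rangle}\,\mathbb P\Big(\tilde B_{a,0}(y)\setminus\bigcup_{\mathcal K}\tilde B_{a',i}(y)\Big)dy.$$
*Moreover, $c(a,\emptyset,\eta)>0$.*

*Proof.* Use the measure $\mu$ from Lemma C.4(b) with $t=o_a$. For $t'=o_{a'}+hi$ we have $u^2(t'-t)\to\eta i$. For $f\in F_{a'}$,
$$u(X(f^{t'})-u)=u^2(\langle f,\varphi\rangle-1)+\langle f,Y\rangle+uX(f_\perp^t)+u\big(X(f^{t'})-X(f^t)\big).\tag{C.6}$$

Consider the finitely many variables $X(f_\perp^t)$ for $f\notin E$, $uX(f_\perp^t)$ for $f\in E$, and $u(X(f^{t'})-X(f^t))$. By (A.3) and Lemma D.2(a), their covariances with $V$ tend to zero. Their covariances with $uX(\varphi^t)$ converge to the means of $N_f$, $0$ and $\Xi_f(\eta i)$, respectively. Their mutual covariances converge to those of the same variables.

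Apply Lemma C.2 with $W$ equal to $\mathrm i$ times a real linear combination of these variables. Then $\Delta(\theta)=o(1)$, and the integrand is dominated by $C\exp(-\theta\cdot\theta/2+|\theta|)$. By Lévy's continuity theorem, the joint distribution of $Y$ and these variables under $\mu$ converges weakly. The limit is the product of $(2\pi)^{-d/2}\psi(y)\,dy$ and the law of $(N,0,\Xi)$.

The sign of (C.6) is now determined in the limit, as follows.

- If $\langle f,\varphi\rangle>1$, it is positive.
- If $\langle f,\varphi\rangle=1$ and $f\notin E$, it is the sign of the non-degenerate variable $N_f$.
- If $\langle f,\varphi\rangle=1$ and $f\in E$, it is the sign of $\langle f,y\rangle+\Xi_f(\eta i)$. This has no atom, because $f\ne0$ in $L^2$.

Furthermore, $U-\langle\varphi,Y\rangle\to0$ in $\mu$-measure. By (C.5) and Lemma C.3, the density $e^{-U}/\psi(Y)$ is uniformly integrable on $B_{a,0}$. The limit formula follows from (C.4).

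For positivity, note that $\Xi_f(0)=0$. The conditions on $y$ hold near $y=\varphi$, so it remains to show that the relevant $N_f$ are all positive with positive probability. By Gordan's theorem of the alternative, this can fail only if some convex combination $g$ of the functions $f\in F_a\setminus E$ with $\langle f,\varphi\rangle=1$ lies in $E$.

In that case $g=\sum_{f\in J_a}\beta_ff$ with $\sum\beta_f=\langle g,\varphi\rangle=1$. For small $\delta>0$,
$$\varphi=\sum_{f\in J_a}(w_f-\delta\beta_f)f+\delta g$$
is then a convex representation that gives positive weight to a function outside $J_a$. This contradicts the definition of $J_a$. ∎

## D Geometric properties of the windows

**Lemma D.1.** *Let Assumption 1.2 hold, and let $f,g\in\mathcal S$. Uniformly in $s,t\in\mathbb R^p$:*

*(a) For $0\le h\le1$, at most $Cn(h+1/b)^\kappa$ sites $j$ satisfy $f^{t'}(j/b)\ne f^t(j/b)$ for some $t'$ with $|t'-t|\le h$. The same bound holds for the number of sites $j$ with $j/b$ within distance $h$ of the boundary of a window occurring in $f^t$.*

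*(b) For $|l|\le M$, $\;n^{-1}\sum_jf^s(j/b)\,g^t((j+l)/b)=\langle f^s,g^t\rangle+O(b^{-\kappa})$.*

*Proof.* An indicator can change its value along a segment only if the segment meets the boundary. So the first count in (a) is bounded by the second. The cubes of side $1/b$ centered at the points $j/b$ in question have disjoint interiors and lie within distance $h+1/b$ of the boundaries. This proves (a). In (b), the summand agrees with the integrand on every such cube at distance more than $C/b$ from the boundaries. There are $O(nb^{-\kappa})$ other cubes. ∎

**Lemma D.2.** *Let Assumption 1.2 hold with $\kappa=1$.*

*(a) For $f,g\in\mathcal S$ and $s\in\mathbb R^p$, there is a number $\mathsf D(f,g;s)$ such that $u^2\langle f^{s_T}-f,g\rangle\to\mathsf D(f,g;s)$ whenever $u\to\infty$ and $u^2s_T\to s$.*

*(b) Let $\varphi,\varphi'\in\mathcal S$ have norm one and satisfy $\int x\varphi^2dx=\int x\varphi'^2dx=0$. Then $\|\varphi'^t-\varphi\|^2\ge c\min(|t|,1)$ for all $t$. If $\varphi'\ne\varphi$ in $L^2$, then $\|\varphi'^t-\varphi\|^2\ge c$ for all $t$.*

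*Proof.* (a) Since $\|f^s-f^{s'}\|_{L^1}\le C|s-s'|$, it suffices to treat $s_T=hs$ with $h=u^{-2}$ and $s\ne0$. For a line $\mathfrak l$ parallel to $s$, let $N(\mathfrak l)$ be the number of its points on the boundaries of the windows in $f$ and $g$. Then $N(\mathfrak l)$ is at most the lower limit, as $h\to0$, of $(2h)^{-1}$ times the length of the $h$-neighborhood of these points in $\mathfrak l$. By Fatou's lemma, Fubini's theorem and Assumption 1.2, $N$ is integrable over the lines.

On almost every line, $f$ and $g$ are therefore step functions. The quotient $h^{-1}\int_{\mathfrak l}(f^{hs}-f)g$ is constant for small $h$ and bounded by $CN(\mathfrak l)$. Dominated convergence gives the limit.

(b) The map $t\mapsto\|\varphi'^t-\varphi\|^2$ is continuous and equals $2$ for large $|t|$. By the centering, it can vanish only if $t=0$ and $\varphi'=\varphi$. It remains to treat this case for small $t\ne0$. Let $m=\lceil C/|t|\rceil$, with $C$ so large that $\varphi^{mt}$ and $\varphi$ have disjoint supports. Since $\varphi$ takes finitely many values,
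$$\|\varphi^t-\varphi\|^2\ge c\|\varphi^t-\varphi\|_{L^1}\ge\frac cm\|\varphi^{mt}-\varphi\|_{L^1}=\frac{2c}m\|\varphi\|_{L^1}\ge c'|t|.\qquad∎$$
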